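\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{MTA}{Theorem A}
\newtheorem*{MTB}{Theorem B}
\newtheorem*{MTC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}

\title{A short proof of the cut locus theorem for generalized von Mangoldt surfaces of revolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tanaka, Akamatsu, Sinclair and Yamaguchi found four conditions on a surface of revolution $(\R^2,dr^2+m(r)^2d\theta^2)$ which force the cut locus of every point to be empty or a subarc of the opposite meridian. We give a short, self-contained proof of their theorem. Geodesics are parametrized by the angle $\theta$, and a single Jacobi field is compared with the sine function. We also show that the fourth condition follows from the other three. The same method proves the other two main theorems of those authors, and it removes hypotheses from their curvature criteria for planes and for 2-spheres of revolution.
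\end{abstract}

\section{Introduction}

Few surfaces have cut loci that can be described explicitly. Elerath \cite{E} treated paraboloids and two-sheeted hyperboloids of revolution. Tanaka \cite{T} proved that if the Gaussian curvature of a plane of revolution decreases along the meridians, then the cut locus of each point is empty or a subarc of the opposite meridian. Sinclair and Tanaka \cite{ST} obtained a counterpart for 2-spheres that are symmetric about an equator. Surfaces with such cut loci serve as models in comparison geometry (see \cite{KT}, for example).

Recall that the endpoint of a minimal geodesic segment starting at $p$ is a {\it cut point} of $p$ if every proper extension of the segment beyond that endpoint fails to be minimal. These points form the {\it cut locus} of $p$.

By a {\it surface of revolution} we mean $M=(\R^2,dr^2+m(r)^2d\theta^2)$, where $(r,\theta)$ are polar coordinates about the {\it vertex} $o$, and $m$ is a smooth odd function, positive on $(0,\infty)$, with $m'(0)=1$. Its Gaussian curvature is $G=-m''/m$. The level curves of $\theta$ and $r$ are the {\it meridians} and the {\it parallels}. The words increasing and decreasing are used in the weak sense.

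\begin{definition}[\cite{TASY}]
We call $M$ a {\it generalized von Mangoldt surface of revolution} if, for every $p\in\theta^{-1}(0)$, the cut locus of $p$ is empty or a subarc of $\theta^{-1}(\pi)$. It is {\it non-trivial} if some point has a nonempty cut locus.
\end{definition}

Our main purpose is a short proof of the following theorem. Its first assertion is due to Tanaka, Akamatsu, Sinclair and Yamaguchi \cite[Theorem A]{TASY}.

\begin{MTA}
A surface of revolution with the following properties is a non-trivial generalized von Mangoldt surface of revolution.
\begin{description}
\item[(M.1)] There is $r_1\in(1,\infty]$ such that $m'>0$ on $[0,1)$ and $m'<0$ on $(1,r_1)$. If $r_1<\infty$, then $m'(r_1)=0$ and $m''\geq0$ on $[r_1,\infty)$.
\item[(M.2)] $G$ is decreasing on $(0,1)$.
\item[(M.3)] With $\eta:=(m|_{[1,r_1)})^{-1}$ and $m(r_1):=\lim_{x\uparrow r_1}m(x)$, the function
\[
\psi(\nu):=\int_1^{\eta(\nu)}\frac{2\nu}{m(x)\sqrt{m(x)^2-\nu^2}}\,dx
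\]
is decreasing on $(m(r_1),m(1))$.
\item[(M.4)] With $\xi:=(m|_{[0,1]})^{-1}$, one has $1+(\xi\circ m)'\geq0$ on $(1,r_1)$.
\end{description}
Moreover, {\rm(M.4)} follows from {\rm(M.1)--(M.3)}, and so it may be omitted.
\end{MTA}

The method also gives the other two main theorems of \cite{TASY}, the first of them in a stronger form.

\begin{MTB}
Suppose that, for some $\rho\in[0,\infty]$, the curvature $G$ of a surface of revolution $M$ is decreasing on $(0,\rho)$ and nonpositive on $[\rho,\infty)$. Then $M$ is a generalized von Mangoldt surface of revolution. It is non-trivial if $m'$ has a zero.
\end{MTB}

\begin{MTC}
If $c$ is the total curvature of a surface of revolution with finite total curvature, then $c$ is also the total curvature of a generalized von Mangoldt surface of revolution for which $G$ is monotone on no interval $[a,\infty)$.
\end{MTC}

\begin{remark}
In \cite[Theorem B]{TASY} it is assumed in addition that $m'$ has a first zero $\lambda$, with $\lambda<\rho<\infty$ and $m''(\lambda)<0$. The case $\rho=\infty$ of Theorem B is the result of \cite{T} quoted above.
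\end{remark}

The only earlier proof of Theorem A that we know is the original one. It locates first conjugate points by differentiating Clairaut integrals, and minimizes their angular distance over the initial point, separately for several ranges of the Clairaut constant. This takes fourteen lemmas and three propositions. It also relies on the monotonicity of the lower half period function, taken from \cite{ASTY}, and on the proof of \cite[Lemma 3.1]{ST}.

None of these is used here. With the angle as parameter, the Jacobi equation becomes $\ddot w+Qw=0$, where $Q=m'^2-mm''$, and (M.2) gives $Q\leq1$ for $r\leq1$. By Sturm's theorem, conjugate points in that disc are at least an angle $\pi$ apart. For geodesics which leave the disc, one first order inequality, \eqref{eq:circle} below, continues the comparison with the sine function. We need only textbook facts on ordinary differential equations and cut points.

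\begin{remark}
Several ingredients are classical. The substitution $du=dr/m^2$ goes back to Clairaut, and is used for Bertrand's problem on surfaces of revolution in \cite{S,ZKF}. The function $Q$ and its relation \eqref{eq:Q} to $G$ appear in \cite{ZKF} and in Ritor\'e's work \cite{R} on the isoperimetric problem. Jacobi fields on surfaces of revolution are usually found by quadrature (see \cite[Chapter 7]{SST}), and \eqref{eq:F} is a form of this. The inversion in Proposition \ref{prop:abel} is Abel's (see \cite[\S12]{LL}). Our use of (M.3) to fix the sign of a Jacobi field corresponds to \cite[Lemma 2.2]{TASY}.
\end{remark}

Theorems A, B and C are proved in Sections 2, 3 and 4, respectively. Section 5 applies the argument to 2-spheres of revolution.

\section{Sufficient conditions}

Let $M$ be any surface of revolution. Consider a geodesic with arclength $s$ and Clairaut constant $\nu=m^2\,d\theta/ds>0$. It satisfies $(dr/ds)^2=1-\nu^2/m^2$ and $d^2r/ds^2=\nu^2m'/m^3$. We parametrize it by the swept angle $t$, write a dot for $d/dt$, and replace $r$ by the coordinate
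\[
u:=\int_1^r\frac{dx}{m(x)^2}.
\]
Then $\dot u=\nu^{-1}dr/ds$, so that
\begin{equation}\label{eq:geo}
\ddot u=\frac{m'}{m},\qquad \dot u^2=\frac1{\nu^2}-\frac1{m^2}.
\end{equation}
Conversely, each solution of the first equation describes a geodesic. The linearization of this equation is
\begin{equation}\label{eq:jac}
\ddot w+Qw=0,\qquad Q:=m'^2-mm'',
\end{equation}
and $\dot u$ is one of its solutions. The variation field $m^2w\,\partial/\partial r$ has normal component $\nu mw$, so \eqref{eq:jac} is the Jacobi equation $d^2J/ds^2+GJ=0$ for $J=mw$. From $Q=m'^2+m^2G$ we get
\begin{equation}\label{eq:Q}
Q(0)=1,\qquad Q'=m^2G'.
\end{equation}

Given $r_0>0$, take the geodesic which is tangent to the parallel $r=r_0$ at $t=0$. The function $u$ is then even on its maximal interval $(-L,L)$. Let $y$ and $z$ be the solutions of \eqref{eq:jac} along this geodesic with
\[
y(0)=\dot z(0)=0,\qquad \dot y(0)=z(0)=1,
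\]
and put $I:=(0,\min\{L,\pi\})$. Thus $y$ is odd and $z$ is even, and $y=\dot u/\ddot u(0)$ if $m'(r_0)\neq0$. Since the Wronskian is constant, the odd function $F:=z/y$ satisfies
\begin{equation}\label{eq:F}
\dot F=-1/y^2
\end{equation}
where $y\neq0$. Sturm's comparison theorem states that, for $\tau\in I$,
\begin{equation}\label{eq:sturm}
Q\leq1\ \text{ for } t\in[0,\tau]\quad\Longrightarrow\quad y\geq\sin t\ \text{ on }[0,\tau].
\end{equation}

\begin{definition}
The radius $r_0$ is {\it admissible} if no nonzero solution of \eqref{eq:jac} along this geodesic has zeros $t_1\leq0\leq t_2$ with $0<t_2-t_1<\pi$.
\end{definition}

\begin{lemma}\label{lem:test}
Each of the following conditions implies that $r_0$ is admissible.
\begin{description}
\item[(a)] $y>0$ and $F\geq C\cot t$ on $I$, for some constant $C>0$.
\item[(b)] $y\geq\sin t$ on $I$.
\item[(c)] $m'(r_0)\geq0$, and $m''\geq0$ on $[r_0,\infty)$.
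\end{description}
\end{lemma}

\begin{proof}
(a) A solution with such zeros is not a multiple of $y$, since $y$ is odd and positive on $I$. Hence $t_1<0<t_2$ and $F(t_1)=F(t_2)$. But $t_2+|t_1|<\pi$ gives
\[
F(t_2)-F(t_1)=F(t_2)+F(|t_1|)\geq C(\cot t_2+\cot|t_1|)>0.
\]

(b) By \eqref{eq:F}, $F-\cot t$ is increasing on $I$. It tends to $0$ as $t\downarrow0$, because $y=t+O(t^3)$ and $z=1+O(t^2)$. So (a) holds with $C=1$.

(c) By \eqref{eq:geo}, the geodesic stays in $r\geq r_0$. There $G\leq0$, so it has no conjugate points.
\end{proof}

\begin{lemma}\label{lem:global}
If every $r_0>0$ is admissible, then $M$ is a generalized von Mangoldt surface of revolution.
\end{lemma}

\begin{proof}
Let a nonzero solution of \eqref{eq:jac}, along any geodesic, vanish at $t_1<t_2$. By Sturm's separation theorem, $\dot u$ vanishes somewhere in $[t_1,t_2]$. Taking this point as the origin of $t$, we see that $t_2-t_1\geq\pi$.

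Fix $p\in\theta^{-1}(0)$, $p\neq o$, and let $u_\sigma$ be the solution of \eqref{eq:geo} starting from $p$ with $\dot u_\sigma(0)=\sigma$. The function $\partial u_\sigma/\partial\sigma$ solves \eqref{eq:jac} with initial value $0$ and initial derivative $1$. It is therefore positive for $0<t<\pi$, as long as $u_\sigma$ exists.

Suppose that $u_{\sigma_0}$ and $u_{\sigma_1}$ exist on $[0,\ell]$, where $\sigma_0<\sigma_1$ and $0<\ell<\pi$. The forward existence time of $u_\sigma$ is lower semicontinuous in $\sigma$, so it attains a minimum $\ell_*$ over $[\sigma_0,\sigma_1]$, say at $\sigma_*$. If $\ell_*\leq\ell$, then $u_{\sigma_0}\leq u_{\sigma_*}\leq u_{\sigma_1}$ on $[0,\ell_*)$. Since $\dot u_{\sigma_*}$ is bounded by \eqref{eq:geo}, the solution $u_{\sigma_*}$ would extend past $\ell_*$. Hence $\ell_*>\ell$, and $u_{\sigma_0}(\ell)<u_{\sigma_1}(\ell)$. Thus a point $q$ with $0<\theta(q)<\pi$ is reached by at most one geodesic from $p$ which sweeps the angle $\theta(q)$.

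A minimal geodesic from $p$ to $q$ does sweep this angle. Otherwise its signed angle $\Delta$ would satisfy $|\Delta|>\pi$, and multiplying its angular coordinate by $\theta(q)/\Delta$ would shorten it. So each $u_\sigma$ is minimal as long as $t<\pi$, and $q$ is not a cut point of $p$. By the reflection $\theta\mapsto-\theta$, the same holds if $\pi<\theta(q)<2\pi$. There is no cut point on $\theta^{-1}(0)\cup\{o\}$ either, because meridians are rays and being a cut point is a symmetric relation.

Finally, suppose that $q\in\theta^{-1}(\pi)$ is not a cut point of $p$. The minimal geodesic from $p$ to $q$ is unique, so it is fixed by the reflection and passes through $o$. Then no point of the meridian between $o$ and $q$ is a cut point. The cut locus, being closed, is thus empty or a subray of $\theta^{-1}(\pi)$.
\end{proof}

The properties (M.2) and (M.4) enter the proof only through the next lemma. Put
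\begin{equation}\label{eq:HV}
H:=\Big(\frac{m'}{m}\Big)^2,\qquad V:=\frac1{m^2}-\frac1{m(1)^2},\qquad\text{so that}\quad H'=QV'.
\end{equation}

\begin{lemma}\label{lem:slope}
If {\rm(M.1)}, {\rm(M.2)} and {\rm(M.4)} hold, then $Q\leq1$ on $[0,1]$ and $H\leq V$ on $(0,r_1)$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:Q}. Consequently $(H-V)'=(Q-1)V'\geq0$ on $(0,1)$. As $H(1)=V(1)=0$, we have $H\leq V$ on $(0,1]$. For $x\in(1,r_1)$ and $\bar x:=\xi(m(x))$, the property (M.4) reads $|m'(x)|\leq m'(\bar x)$, that is, $H(x)\leq H(\bar x)$. Hence $H(x)\leq V(\bar x)=V(x)$.
\end{proof}

\begin{proof}[Proof of the first assertion of Theorem A]
The parallel $r=1$ is a closed geodesic, so its points have nonempty cut loci. By Lemma \ref{lem:global}, it remains to show that every $r_0$ is admissible. For $r_0\geq r_1$ this is Lemma \ref{lem:test}(c). For $r_0=1$ it follows from $Q(1)\leq1$, \eqref{eq:sturm} and Lemma \ref{lem:test}(b).

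Let $r_0\in(0,r_1)\setminus\{1\}$. By (M.1) and \eqref{eq:geo}, $u$ moves towards $0$ with increasing speed. So the geodesic first meets the parallel $r=1$ at some time $T\in(0,L)$, and $y=\dot u/\ddot u(0)$ is positive on $(0,T]$. Put $b:=y(T)$. By \eqref{eq:geo} we have $\dot u^2+\ddot u^2=\dot u(T)^2-V+H$, so Lemma \ref{lem:slope} gives
\begin{equation}\label{eq:circle}
y^2+\dot y^2\leq b^2\qquad\text{as long as } r\leq r_1.
\end{equation}
At $t=0$ this shows that $b\geq1$. It also shows that $\arcsin(y/b)$ is $1$-Lipschitz during this time, since this function is continuous and its derivative lies in $[-1,1]$ wherever $|y|<b$. Its values at $0$ and $T$ are $0$ and $\pi/2$. Therefore $T\geq\pi/2$, and
\begin{align}
y&\leq b\sin t &&\text{on } [0,\pi/2],\label{eq:upper}\\
y&\geq b\cos(t-T)\geq b\sin t &&\text{on } I\cap[T,\infty).\label{eq:lower}
\end{align}
So far, \eqref{eq:lower} has been proved only up to the first time $t_*\in I$, if there is one, at which $r=r_1$. In that event $y>0$ on $(0,t_*]$, so $r$ increases from $r_0$ to $r_1$, and $y$ is a positive multiple of $\dot u$. Since $m'\geq0$ on $[r_1,\infty)$, both $r$ and $y$ are increasing after $t_*$, while $\cos(t-T)$ decreases. Thus \eqref{eq:lower} holds as stated.

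Suppose that $r_0<1$. Then $y\geq\sin t$ on $I$, by \eqref{eq:sturm} for $t\leq T$ and by \eqref{eq:lower} for $t\geq T$. So Lemma \ref{lem:test}(b) applies.

Suppose that $r_0>1$. By \eqref{eq:geo}, $T=\psi(m(r_0))/2$. Hence, by (M.3), $T$ is an increasing function of the initial value $u_0:=u(0)$. It is smooth because $\dot u(T)<0$. Since $z=\partial u/\partial u_0$, differentiating the equation $u(T)=0$ gives
\[
z(T)=-\dot u(T)\,\frac{dT}{du_0}\geq0.
\]
By \eqref{eq:F}, $F\geq0$ on $(0,T]$. So the function $D:=F-b^{-2}\cot t$ is nonnegative on $I\cap[\pi/2,T]$. Its derivative is $(b\sin t)^{-2}-y^{-2}$. By \eqref{eq:upper} and \eqref{eq:lower}, $D$ is decreasing on $(0,\pi/2]$ and increasing on $I\cap[T,\infty)$. Hence $D\geq0$ on $I$, and Lemma \ref{lem:test}(a) applies.
\end{proof}

This completes the proof of \cite[Theorem A]{TASY}. We now turn to the additional assertion, which is not needed elsewhere.

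\begin{proposition}\label{prop:abel}
The properties {\rm(M.1)--(M.3)} imply {\rm(M.4)}.
\end{proposition}

\begin{proof}
Put $k:=Q(1)$. On $(0,1)$ we have $(H-kV)'=(Q-k)V'\leq0$ by \eqref{eq:Q}, so $H\geq kV$ there. It suffices to prove that $H\leq kV$ on $(1,r_1)$. Indeed, in the notation of Lemma \ref{lem:slope}, we then have $H(x)\leq kV(x)=kV(\bar x)\leq H(\bar x)$, which is (M.4).

For $1<r<r_1$, regard $v:=\sqrt V$ as a function of $u$, and let $U$ be its inverse. We have $dv/du=\sqrt{H/V}>0$. By \eqref{eq:HV} and l'H\^opital's rule, $H/V\to k$ as $u\downarrow0$. By \eqref{eq:geo},
\[
P(A):=\psi\big((A^2+m(1)^{-2})^{-1/2}\big)=2\int_0^A\frac{U'(v)\,dv}{\sqrt{A^2-v^2}},
\]
and $P$ is increasing by (M.3). Since $\int_v^S2A\,[(S^2-A^2)(A^2-v^2)]^{-1/2}dA=\pi$, Tonelli's theorem yields
\[
\pi U(S)=\int_0^S\frac{P(A)A\,dA}{\sqrt{S^2-A^2}}=S\int_0^1\frac{P(S\tau)\,\tau\,d\tau}{\sqrt{1-\tau^2}}.
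\]
Thus $U(S)/S$ is increasing, that is, $v/u$ is decreasing. Hence $dv/du\leq v/u\leq\lim_{u\downarrow0}v/u=\sqrt k$, as required.
\end{proof}

\section{Proof of Theorem B}

A zero of $m'$ gives a closed geodesic, so the last assertion is clear. We show that every $r_0$ is admissible.

Replace $\rho$ by $\inf\{r\geq0\,;\,G(r)\leq0\}\in[0,\infty]$, which preserves the hypothesis. On $[0,\rho)$ we have $m'\leq1$ by concavity and $Q\leq1$ by \eqref{eq:Q}. If $\rho<\infty$, then $m''(\rho)=0$, so $m'(\rho)^2=Q(\rho)\leq1$. On $[\rho,\infty)$ the function $m'$ is increasing and $Q\leq m'^2$. Hence $R:=\sup\{r\geq0\,;\,m'(r)\leq1\}\in[\rho,\infty]$ satisfies
\[
Q\leq1,\ \ m'\leq1\ \text{ on }[0,R),\qquad m'\geq1,\ \ m''\geq0\ \text{ on }[R,\infty).
\]

If $r_0\geq R$, then Lemma \ref{lem:test}(c) applies. If $r_0<R$, then \eqref{eq:sturm} gives $y\geq\sin t$ on $I$ up to the first time $t_*\in I$, if there is one, at which $r=R$. In that event $r$ increases on $[0,t_*]$, so $\mu:=m'(r_0)\in(0,1]$ and $\nu\dot u=\mu y$. After $t_*$ the geodesic stays in $r\geq R$, and \eqref{eq:geo} gives
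\[
\frac{d}{dt}\arcsin(\mu y)=\frac{\nu\ddot u}{\sqrt{1-\nu^2\dot u^2}}=m'\geq1.
\]
Since $\arcsin(\mu\sin t)$ is $1$-Lipschitz, the inequality $y\geq\sin t$ persists on all of $I$. Lemmas \ref{lem:test}(b) and \ref{lem:global} complete the proof.\qed

\section{Examples with oscillating Gaussian curvature}

As in \cite{TASY}, we start from $m_0(x):=x/(1+x^2)$. Its curvature $2(3-x^2)/(1+x^2)^2$ is decreasing on $(0,\sqrt3)$ and nonpositive on $[\sqrt3,\infty)$. Also $m_0(2)=2/5$ and $m_0'(2)=-3/25$.

\begin{proof}[Proof of Theorem C]
If the metric $dr^2+\widetilde m(r)^2d\theta^2$ has finite total curvature $c$, then $c=2\pi(1-\kappa)$, where $\kappa:=\lim_{x\to\infty}\widetilde m'(x)$. We have $\kappa\geq0$ because $\widetilde m>0$.

Choose a smooth function $h\geq0$ on $[2,\infty)$ which equals $m_0''$ near $2$, takes both zero and positive values on every half line, and satisfies
\[
\int_2^\infty h(\tau)\,d\tau=\kappa+\frac3{25},\qquad \int_2^\infty\tau h(\tau)\,d\tau\leq5\int_2^\infty h(\tau)\,d\tau.
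\]
For instance, put nearly all of the mass in $[2,3]$, and put small, exponentially decaying bumps in the intervals $(2n,2n+1)$, $n\geq2$. Define $m:=m_0$ on $[0,2]$, and
\[
m(x):=\frac25-\frac3{25}(x-2)+\int_2^x(x-\tau)h(\tau)\,d\tau\qquad(x\geq2).
\]
The last integral is nonnegative, and for $x\geq5$ it is at least $\int_2^\infty(x-\tau)h(\tau)\,d\tau\geq\frac3{25}(x-5)$. Hence $m\geq1/25$ on $[2,\infty)$, and $m$ defines a smooth surface of revolution.

Theorem B applies to this surface with $\rho=\sqrt3$. Its total curvature is $c$, since $m''$ is integrable and $m'\to\kappa$. On $[2,\infty)$ we have $G=-h/m$, which takes both zero and negative values on every half line. So $G$ is monotone on none of them.
\end{proof}

\section{Two-spheres of revolution with simple cut locus structure}

Let $(\Sph^2,dr^2+m(r)^2d\theta^2)$, $0\leq r\leq\pi$, be a smooth 2-sphere of revolution. Thus $m>0$ on $(0,\pi)$, $m(0)=m(\pi)=0$ and $m'(0)=-m'(\pi)=1$. No symmetry about an equator is assumed.

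\begin{theorem}\label{th:sphere}
If $m'^2-mm''\leq1$ on $(0,\pi)$, then the cut locus of every $p\in\theta^{-1}(0)$ is a single point or a subarc of $\theta^{-1}(\pi)$. The hypothesis holds if, for some $r_e\in(0,\pi)$, the curvature $G$ is decreasing on $(0,r_e)$ and increasing on $(r_e,\pi)$.
\end{theorem}

\begin{proof}
The second claim follows from $Q'=m^2G'$ and $Q(0)=Q(\pi)=1$. For the first, note that the cut locus of a pole is the other pole, so we may assume that $p$ is not a pole. By \eqref{eq:sturm} and Lemma \ref{lem:test}(b), every $r_0\in(0,\pi)$ is admissible. The proof of Lemma \ref{lem:global}, with the two poles in place of $o$, shows that the cut locus lies in $\theta^{-1}(\pi)$. It also shows that every other point of this meridian is joined to a pole by a subarc free of cut points. The cut locus is therefore connected, and it is nonempty and compact.
\end{proof}

\begin{remark}
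Theorem \ref{th:sphere} contains \cite[Theorem 6.1]{TASY}. Of the three hypotheses there, (A.1) on the zeros of $m'$ and (A.3) on the sign of $1+(\xi\circ m)'$ are not needed.
\end{remark}

\end{document}
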